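# Purely helical cascades in closures and in the Navier-Stokes equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

A purely helical cascade carries helicity to small scales without an energy flux, and has a $k^{-7/3}$ energy spectrum. A closure calculation by Olla suggested that it requires forcing at all scales. The question is examined here by exact methods. In quasi-normal closures, the obstruction is proved for every relative helicity and a general triad relaxation time: a force of size $k^{-1/3}$ is needed at wavenumber $k$. The Navier-Stokes equation is not subject to this obstruction. Smooth time-periodic solutions of bounded energy are constructed, with a $k^{-7/3}$ spectrum, a constant helicity flux, and a force smaller than $k^{-1/3}$ by a power of $k$. As the viscosity $\nu$ vanishes, their helicity dissipation tends to a positive constant, while their energy dissipation is $O(\nu^{3/5})$. The construction also shows that the regularity exponent $2/3$ for the helicity balance of the forced Euler equation is sharp. Finally, if no bound is imposed on the energy of the forced modes, the cascade can be sustained by a force that vanishes identically for $k>2$.

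## I. Introduction

Three-dimensional inviscid flow has two quadratic invariants, energy and helicity [1], and either could in principle govern an inertial range. Brissaud et al. [2] described two possibilities. In the first, helicity is carried along by the Kolmogorov cascade. In the second, the helicity flux $\epsilon_H$ is the only parameter, and the spectra are

$$E_k\sim\epsilon_H^{2/3}k^{-7/3};\qquad H_k\sim\epsilon_H^{2/3}k^{-4/3}.\tag{1}$$

Closures [3] and simulations [4] have long favoured the first possibility. Olla [5] tested the second directly in the eddy-damped quasi-normal Markovian (EDQNM) equations. By numerical quadrature, with one choice of relaxation time, he found that stationarity requires $H_k/(kE_k)\simeq3.316$, whereas this ratio cannot exceed one. He inferred that a purely helical cascade needs external action throughout the inertial range.

Later work fits this picture. The spectra in Eqn. (1) appear when all modes of one chirality are removed from the dynamics [6,7]. In simulations of the full equation they appear when helicity is injected at every scale, but the energy flux then remains finite [8].

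On the rigorous side, solutions of the forced Navier-Stokes equation with anomalous dissipation of energy are known, up to the Onsager regularity $1/3$ [9–11]. For helicity, the threshold is $2/3$. Conservation holds above it, and a kinematic example has nonzero flux at the threshold [12]. Euler solutions that do not conserve a generalized helicity have been found recently, with $L^3$-based regularity below $1/3$ [13]. No exact solution realizing the cascade of Eqn. (1) seems to be known.

The size of the force is essential in this problem. According to Eqn. (1), the velocity at wavenumber $k$ is $k^{-2/3}$ and the inertial acceleration is $k^{-1/3}$. A force of that size can impose the spectrum by hand. A force that is smaller by a power of $k$ drops out of the inertial range budgets, and the nonlinearity must then perform the transfer.

The aim of this paper is to show that the nonlinearity can do so, although closure forbids it. The solutions are specially designed flows, with forces that depend on the viscosity as in [9–11]. They are not claimed to be stable or typical.

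In section II, the closure obstruction is proved and made quantitative. Section III contains the main result, an exact purely helical cascade at bounded energy. Section IV treats forces confined to the largest scales. Conclusions are drawn in section V.

## II. Quasi-normal closures

Label helical modes by the eigenvalue $\lambda=\pm k$ of the curl, and set $n(\lambda)=(E_k+H_k/\lambda)/(2k^2)$. Realizability, $|H_k|\le kE_k$, means $n\ge0$. In these variables [3,14], the EDQNM energy transfer into the modes $\lambda_1$ is

$$\mathcal T(\lambda_1)=\int d\lambda_2\,d\lambda_3\,\Gamma\,(\lambda_2-\lambda_3)J,\tag{2}$$

$$\Gamma=\theta\,\frac{\Delta^2(\lambda_1+\lambda_2+\lambda_3)^2}{2|\lambda_1\lambda_2\lambda_3|};\qquad J=(\lambda_2-\lambda_3)n_2n_3+\text{cyclic}.$$

Here $n_i=n(\lambda_i)$, $\Delta$ is the area of the triangle with sides $|\lambda_i|$, and the integral covers both signs of $\lambda_2$ and $\lambda_3$. The sum $\mathcal T(k)+\mathcal T(-k)$ is the transfer in Eqn. (27a) of [5].

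The relaxation time $\theta$ may be any positive symmetric function of the $\lambda_i$ that is homogeneous of degree $-1/3$ and bounded by a multiple of $(\sum|\lambda_i|)^{-1/3}$. The realizable spectra of the form (1) are

$$n(\lambda)=c_\pm|\lambda|^{-13/3}\quad\text{for }\pm\lambda>0,\tag{3}$$

where, after a reflection if necessary, $c_+>0$ and $c_-\ge0$.

Equation (2) is understood in its symmetrized weak form. For smooth $\varphi$ with compact support away from zero,

$$\int\varphi\,\mathcal T\,d\lambda=\frac13\int\Gamma JL[\varphi]\,d^3\lambda;\qquad L[\varphi]=(\lambda_2-\lambda_3)\varphi(\lambda_1)+\text{cyclic}.\tag{4}$$

This integral converges absolutely. Triads with one side $q\to0$ contribute at most a multiple of $\int q^{-1/3}dq$, and those with two sides $p\to\infty$ a multiple of $\int p^{-8/3}dp$. The measure $\Gamma J\,d^3\lambda$ is homogeneous of degree $-2$, so that $\mathcal T=t_\pm\lambda^{-2}$ for $\pm\lambda>0$.

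The constants $t_\pm$ can be obtained by a rescaling of the Zakharov-Kraichnan type. Take a smooth, compactly supported $\eta$ with $\sum_j\eta(s+j)=1$, so that $\int\eta=1$. Put $\varphi=\varphi_0(\lambda)\eta(\log|\lambda|)$, with $\varphi_0=\lambda$ or $|\lambda|$. Split the integral in Eqn. (4) into the shells $e^j\le\sum|\lambda_i|<e^{j+1}$, and rescale each onto the shell $\Sigma$ with $j=0$. The translates of $\eta$ add up to one, leaving

$$t_+-t_-=\frac13\int_\Sigma\Gamma JL[\lambda]\,d^3\lambda=0;\qquad t_++t_-=\frac13\int_\Sigma\Gamma JL[|\lambda|]\,d^3\lambda.\tag{5}$$

The sign of the last integral follows from convexity. The integrand is symmetric, so take $\lambda_1<\lambda_2<\lambda_3$. Then $L[\varphi]\le0$ for convex $\varphi$, and $L[|\lambda|]<0$ exactly when the triad contains both chiralities.

If $c_->0$, the function $1/n$ is strictly convex on the whole line, and $J=n_1n_2n_3L[1/n]<0$. If $c_-=0$, then $J=0$ when two of the $\lambda_i$ are negative, and $J=(\lambda_2-\lambda_3)n_2n_3<0$ when one is. In both cases,

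$$t_+=t_->0.\tag{6}$$

Thus no realizable spectrum of the form (1) is stationary, whatever the choice of $\theta$. To maintain it, a force must remove energy from the wavenumbers above $k$ at the rate $2t_+/k$. These wavenumbers hold an energy of order $k^{-4/3}$. By the Schwarz inequality, their root mean square force must be at least of order $k^{-1/3}$.

## III. A purely helical cascade at bounded energy

Consider now the equation

$$\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u=-\nabla P+\nu\nabla^2\mathbf u+\mathbf f;\qquad\nabla\cdot\mathbf u=0,\tag{7}$$

for fields of zero mean in a periodic box of side $2\pi$. Write $\boldsymbol\omega=\nabla\times\mathbf u$, $(\mathbf a,\mathbf b)$ for the volume average of $\mathbf a\cdot\mathbf b$, and $\langle\cdot\rangle$ for the time average. Set $\|\mathbf a\|_s^2=\sum|\mathbf k|^{2s}|\mathbf a_{\mathbf k}|^2$ and $\|\cdot\|=\|\cdot\|_0$. A subscript $>$ selects the wavenumbers above $k$.

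The dissipation rates are $\epsilon=\nu\langle\|\nabla\mathbf u\|^2\rangle$ and $\epsilon_H=\nu\langle(\nabla\mathbf u,\nabla\boldsymbol\omega)\rangle$. The spectra, integrated from $k$ to infinity, are $\mathcal E(k)=\frac12\langle\|\mathbf u_>\|^2\rangle$ and $\mathcal H(k)=\frac12\langle(\mathbf u_>,\boldsymbol\omega_>)\rangle$. In a time-periodic flow, the nonlinear fluxes obey

$$\Pi\equiv-\langle(\mathbf u\cdot\nabla\mathbf u,\mathbf u_>)\rangle=\nu\langle\|\nabla\mathbf u_>\|^2\rangle-\langle(\mathbf f,\mathbf u_>)\rangle,\tag{8a}$$

$$\Pi_H\equiv-\langle(\mathbf u\cdot\nabla\mathbf u,\boldsymbol\omega_>)\rangle=\nu\langle(\nabla\mathbf u_>,\nabla\boldsymbol\omega_>)\rangle-\langle(\mathbf f,\boldsymbol\omega_>)\rangle.\tag{8b}$$

Fix an exponent $\frac13\le z<\frac12$, and set

$$\gamma=\frac{1-2z}{80};\qquad T=2+\frac1z;\qquad h=\frac1{2T}.$$

For $0<\nu<1$, let $k_d$ be the largest power of two not exceeding $\nu^{-1/(2-z)}$, and put $\delta_k=k^{-\gamma}+(k/k_d)^z$. The constants implied by $O$, $\lesssim$ and $\asymp$ will be independent of $\nu$, $k$ and time.

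It will be shown that *for every such $\nu$, Eqn. (7) has a smooth solution, with $\mathbf u$ and $\mathbf f$ periodic in time with period $T$, that satisfies, for $1\le k\le k_d$,*

$$\epsilon_H=h+O(k_d^{-\gamma});\qquad\epsilon\lesssim k_d^{-1},\tag{9a}$$

$$\mathcal E(k)=\frac{h\,k^{-1-z}}{1+z}\,[1+O(\delta_k)];\qquad\mathcal H(k)=\frac{h\,k^{-z}}{z}\,[1+O(\delta_k)],\tag{9b}$$

$$\Pi_H(k)=h+O(\delta_k);\qquad k\,\Pi(k)=O(\delta_k),\tag{9c}$$

$$\langle\|\mathbf f\|^2_{(1-z)/2+\gamma}\rangle\lesssim1;\qquad\langle\|\mathbf f\|_{1/2+\gamma}\rangle\lesssim1,\tag{9d}$$

$$\sup_t\|\mathbf u\|_{1/2}\lesssim1;\qquad\langle\|\mathbf u\|^3_{C^\alpha}\rangle\lesssim1\quad\text{for }\alpha<\tfrac12+\tfrac z3.\tag{9e}$$

For $z=1/3$, Eqn. (9b) is the integrated form of $E_k=hk^{-7/3}$ and $H_k=hk^{-4/3}$. Equation (9d) then gives $\langle\|\mathbf f_>\|^2\rangle^{1/2}\lesssim k^{-1/3-\gamma}$, which section II excludes in closure.

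The mechanism is the following. A plane wave

$$\mathbf w=(a_1\sin qx_3,\ a_2\cos qx_3,\ 0);\qquad qa_1a_2=1,\tag{10}$$

has helicity $1/2$ and energy $(a_1^2+a_2^2)/4$. Uniform shears change its wavevector, and keep it an exact solution [15]. Shears in the plane normal to $\mathbf e_1$ conserve $a_1$ and $qa_2$, while shears in the plane normal to $\mathbf e_2$ conserve $a_2$ and $qa_1$. Using both, $q$ can be raised with $a_1\simeq a_2\simeq q^{-1/2}$. The wave keeps its helicity and gives its energy to the shear.

To bound the energy of the shear, it is replaced by a fine sawtooth profile. Sequences of such shears on shrinking time intervals are familiar from scalar mixing [16]. Here the wave is not passive, and it will be switched off in thin layers around the jumps of the profile.

The time schedule comes first. Every switch below uses a fixed smooth monotone function, constant near its endpoints and rescaled to the interval concerned. Let $\mathbf q(t)$ be the wavevector and $q=|\mathbf q|$. The wave always carries the viscous factor

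$$D(t)=\exp\Big(-\nu\int_0^tq^2\,dt'\Big).$$

During $0\le t\le1$, the wave (10) with $q=a_1=a_2=1$ is switched on by a bounded force at wavenumber one. Its wavenumber then follows a clock $\kappa(t)$, defined by

$$\dot\kappa=\kappa^{1+z};\qquad\kappa(1)=1.\tag{11}$$

The clock reaches $k_d$ before the time $t_*=1+1/z=T-1$, and is stopped there. The wave is left to decay freely, and is switched off during $[T-\frac12,T]$. Since $\nu k_d^2\asymp k_d^z$, the force needed for this last operation is smaller than any power of $1/k_d$, with all its spatial derivatives.

In the octave $K\le\kappa\le2K$, with $K=2^j<k_d$, define

$$m=2^{\lceil(1-\gamma)j\rceil};\quad\Lambda=2^{\lceil(1-40\gamma)j\rceil};\quad N=2^{\lceil(1-48\gamma)j\rceil};\quad S=K^{z+\gamma}.\tag{12}$$

Then $N\le\Lambda\le m\le K$, and each of these divides the next. Moreover $\Lambda\asymp K^{1/2+z}$ and $\nu K^2\lesssim S$.

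The octave lasts a time $\asymp K^{-z}$. It is divided into steps in which $\kappa$ grows from some $q_0$ to $q_0+m$, each lasting a time $\asymp1/S$. At the start of a step, the flow is $D$ times the wave (10), with $q=q_0$.

If $a_1\le a_2$, set $\mathbf n=\mathbf e_1$, $\mathbf e'=\mathbf e_2$, $B=a_1$ and $\phi_0=0$. Otherwise set $\mathbf n=\mathbf e_2$, $\mathbf e'=\mathbf e_1$, $B=a_2$ and $\phi_0=\pi/2$. In both cases the wave can be written

$$\mathbf w=W[\psi]\equiv\beta\psi\,\mathbf n+A\,\nabla\psi\times\mathbf n;\qquad\beta=DB,\quad A=\frac D{Bq^2},\tag{13}$$

with $\psi=\sin(\mathbf q\cdot\mathbf x+\phi_0)$. The form (13), with $B$ constant, is kept throughout the step. The step consists of three moves of equal duration, which change $\mathbf q$ as follows:

$$q_0\mathbf e_3\ \to\ q_0\mathbf e_3+m\mathbf e'\ \to\ (q_0+m)\mathbf e_3+m\mathbf e'\ \to\ (q_0+m)\mathbf e_3.\tag{14}$$

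In each move, one Cartesian component of $\mathbf q$ changes by $\pm m$. Call the corresponding coordinate $y$. Call $x$ the other coordinate normal to $\mathbf n$, oriented so that $\mathbf e_x\times\mathbf e_y=\mathbf n$. The component $q_x$ is constant during the move, and $|q_x|\ge m$.

Let $g(y)$ be the sawtooth of period $2\pi/N$ that equals $y$ for $|y|<\pi/N$, smoothed with an even mollifier of radius $1/\Lambda$. Let $\chi(y)$ be a cutoff of the same period, with $|\chi^{(i)}|\lesssim\Lambda^i$. It equals zero within $1/\Lambda$ of the jumps and one beyond $2/\Lambda$. On its support, $g'=1$ and $g-y$ is a multiple of $2\pi/N$. The layers where $\chi\ne1$ fill a volume fraction $\lesssim N/\Lambda\asymp K^{-8\gamma}$.

During a move, take

$$\mathbf u=\mathbf V+W[\psi];\qquad\mathbf V=\sigma(t)g(y)\mathbf e_x,\quad\sigma=-\dot q_y/q_x;\qquad\psi=X(y,t)\sin\phi.\tag{15}$$

The move has three equal parts.

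1. With $\mathbf q$ at its initial value $\mathbf q_{\rm in}$ and $\phi=\mathbf q_{\rm in}\cdot\mathbf x+\phi_0$, switch $X$ from $1$ to $\chi$.
2. With $X=\chi$, $\mathbf q=\mathbf q_{\rm in}+r(t)\mathbf e_y$ and $\phi=\mathbf q_{\rm in}\cdot\mathbf x+r(t)g(y)+\phi_0$, switch $r$ from $0$ to $\pm m$.
3. With $\mathbf q$ at its final value and $\phi=\mathbf q\cdot\mathbf x+\phi_0$, switch $X$ back to $1$.

Since $N$ divides $m$, the phases in parts 2 and 3 agree modulo $2\pi$ on the support of $\chi$ at the time of the junction. Hence $\mathbf u$ is smooth, periodic and solenoidal. On the support of $X$, at all times,

$$\nabla\phi=\mathbf q;\qquad(\partial_t+\mathbf V\cdot\nabla)\phi=0.\tag{16}$$

Also $|\sigma|\lesssim S$, $|\dot\sigma|\lesssim S^2$ and $q=\kappa[1+O(K^{-\gamma})]$.

Each step returns a wave of the form (10), with the larger amplitude divided by $1+m/q_0$. The quantity $\mu=|\log(a_1/a_2)|$ therefore becomes $|\mu-d|$, where $d=\log(1+m/q_0)\le\min(m/K,\log2)$. It starts at zero, so it never exceeds $\log2$. The $d$ of one octave add up to $\log2$, so that $\mu\le d$ at some step. From then on, $\mu\le m/K$ until the octave ends. It follows that $\mu\lesssim K^{-\gamma}$ at every step, and

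$$B^2q=1+O(K^{-\gamma});\qquad\beta\lesssim K^{-1/2};\qquad A\lesssim K^{-3/2}.\tag{17}$$

The force can now be computed exactly. Introduce

$$Y=\partial_tX\,\sin\phi;\qquad Z=(\nabla^2+q^2)\psi=\partial_y^2X\,\sin\phi+2q_y\,\partial_yX\,\cos\phi,$$

which both vanish outside the layers. From Eqn. (13),

$$\nabla\times\mathbf w=-A\nabla^2\psi\,\mathbf n+\beta\,\nabla\psi\times\mathbf n;\qquad\mathbf w\times(\nabla\times\mathbf w)=(\beta^2\psi+A^2\nabla^2\psi)\nabla\psi.\tag{18}$$

Thus $\mathbf w\cdot\nabla\mathbf w=-A^2Z\nabla\psi$, up to a gradient.

For the linear terms, Eqn. (16) gives $(\partial_t+\mathbf V\cdot\nabla)\psi=Y$. Consequently

$$(\partial_t+\mathbf V\cdot\nabla)(\nabla\psi\times\mathbf n)=\nabla Y\times\mathbf n-\sigma\,\partial_x\psi\,\mathbf e_x;\qquad\mathbf w\cdot\nabla\mathbf V=-A\sigma\,\partial_x\psi\,\mathbf e_x.$$

Using $\dot\beta/\beta=-\nu q^2$ and $\dot A/A=-\nu q^2+2\sigma q_xq_y/q^2$, one finds

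$$(\partial_t+\mathbf V\cdot\nabla-\nu\nabla^2)\mathbf w+\mathbf w\cdot\nabla\mathbf V=W[Y-\nu Z]+2A\sigma\Big[\frac{q_xq_y}{q^2}\nabla\psi\times\mathbf n-\partial_x\psi\,\mathbf e_x\Big].$$

Since $q_x\partial_y\psi-q_y\partial_x\psi=q_x\,\partial_yX\sin\phi$, the last bracket equals

$$-\frac{q_x^2}{q^2}\nabla\psi+\frac{q_x}{q^2}\,\partial_yX\,\sin\phi\,(q_y\mathbf e_x+q_x\mathbf e_y).$$

Finally, $\mathbf V\cdot\nabla\mathbf V=0$. With the gradients absorbed in the pressure, Eqn. (7) holds with $\mathbf f=\mathbf f_V+\mathbf R$, where

$$\mathbf f_V=(\dot\sigma g-\nu\sigma g'')\,\mathbf e_x,\tag{19a}$$

$$\mathbf R=W[Y-\nu Z]-A^2Z\nabla\psi+\frac{2A\sigma q_x}{q^2}\,\partial_yX\,\sin\phi\,(q_y\mathbf e_x+q_x\mathbf e_y).\tag{19b}$$

To estimate $\mathbf R$, note that $|Y|\lesssim S$ and $|Z|\lesssim K\Lambda$, and that each spatial derivative costs at most a factor $K$. The quadratic term is $\lesssim\Lambda/K\asymp K^{z-1/2}$, and every term is $\lesssim SK^{-1/2}$. As $\mathbf R$ is supported in the layers, interpolation gives

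$$\|\mathbf R\|_s\lesssim SK^{s-1/2-4\gamma}\qquad(0\le s\le1).\tag{20}$$

The Fourier coefficients of $g$ lie at the wavenumbers $lN$, with $l$ a nonzero integer. They are bounded by $1/(|l|N)$ and decay rapidly beyond $\Lambda$. Hence $\|g\|_s\lesssim G_s$, where

$$G_s=N^{s-1}\quad(s<\tfrac12);\qquad G_s=N^{-1/2}\Lambda^{s-1/2}\quad(s>\tfrac12).$$

Since $G_{s+2}\le\Lambda^2G_s$ for $s\ge0$, and $\nu\Lambda^2\lesssim S$,

$$\|\mathbf f_V\|_s\lesssim S^2G_s;\qquad\|\mathbf V\|_s\lesssim SG_s\lesssim K^{s-1/2-15\gamma},\tag{21}$$

the last inequality holding for $s>1/2$. Put $s_1=(1-z)/2+\gamma<1/2$. Integration over one octave, with $1-2z=80\gamma$ and $1+z<3/2$, gives

$$\int\|\mathbf R\|_{s_1}^2dt\lesssim K^{-4\gamma};\qquad\int\|\mathbf f_V\|^2_{s_1}dt\lesssim K^{-z}S^4N^{-1-z+2\gamma}\lesssim K^{-2\gamma},$$

$$\int\|\mathbf R\|_{1/2+\gamma}\,dt\lesssim K^{-2\gamma};\qquad\int\|\mathbf f_V\|_{1/2+\gamma}\,dt\lesssim K^{-z}S^2N^{-1/2}K^\gamma\lesssim K^{-13\gamma}.\tag{22}$$

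These bounds are summable over the octaves, which proves Eqn. (9d).

Turning to the velocity, one has $|\nabla^i\mathbf w|\lesssim K^{i-1/2}$ and $|\nabla^i\mathbf V|\lesssim K^{-1/2+9\gamma}\Lambda^i$. Together with Eqn. (21), this gives

$$\|\mathbf u\|_{1/2}\lesssim1;\qquad\|\mathbf u\|_1^2\lesssim K;\qquad\|\mathbf u\|_{C^\alpha}\lesssim K^{\alpha-1/2}\quad(\tfrac12\le\alpha<1).$$

The final decay has time scale $k_d^{-z}$, so it counts in time integrals as one more octave. Summing $K^{3\alpha-3/2-z}$ proves Eqn. (9e). Summing $\nu K^{1-z}$ proves the bound on $\epsilon$ in Eqn. (9a).

The fields $\mathbf V$ and $\mathbf w$ have $x$-wavenumbers $0$ and $\pm q_x$, so no cross terms occur in the spectra or the dissipation rates. No Fourier mode of $\mathbf V$ carries helicity. Outside the layers, $\mathbf w$ is locally a plane wave, and $A\beta q^2=D^2$. Averaging first over $x$, one obtains

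$$\|\mathbf w\|^2=D^2\kappa^{-1}[1+O(\kappa^{-\gamma})];\qquad(\mathbf w,\nabla\times\mathbf w)=D^2[1+O(\kappa^{-\gamma})],$$

$$(\nabla\mathbf u,\nabla\boldsymbol\omega)=q^2D^2[1+O(\kappa^{-\gamma})].\tag{23}$$

Now $\nu\int_0^Tq^2D^2dt=\frac12[1-D(T)^2]$, and $D(T)$ is exponentially small. The error in the last relation contributes $O(\nu k_d^{2-z-\gamma})=O(k_d^{-\gamma})$ to $\epsilon_H$, and the initial and final switches contribute no more. This completes Eqn. (9a).

For the spectra, it must be shown that $\mathbf w$ is concentrated near the wavenumber $\kappa$. Equations (13) and (18) give

$$\nabla\times\mathbf w-q\mathbf w=(\beta-Aq)(\nabla\psi\times\mathbf n-q\psi\,\mathbf n)-AZ\,\mathbf n,$$

so that, by Eqn. (17),

$$\|\nabla\times\mathbf w-\kappa\mathbf w\|\lesssim\kappa^{1/2-\gamma}.\tag{24}$$

Let $\tilde{\mathbf w}=\mathbf w_>$ if $\kappa\le k$, and $\tilde{\mathbf w}=\mathbf w-\mathbf w_>$ if $\kappa>k$. The curl eigenvalues present in $\tilde{\mathbf w}$ differ from $\kappa$ by at least $|\kappa-k|$. With $\vartheta=\min(1,\kappa^{1-\gamma}/|\kappa-k|)$, Eqn. (24) implies

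$$\|\tilde{\mathbf w}\|^2\lesssim\vartheta^2/\kappa;\qquad|(\tilde{\mathbf w},\nabla\times\tilde{\mathbf w})|\lesssim\vartheta^2+\kappa^{-\gamma}\vartheta.$$

Integrate these with $dt=\kappa^{-1-z}d\kappa$, treating separately $\kappa<k/2$, $k/2\le\kappa\le2k$ and $\kappa>2k$. The results are $O(k^{-1-z-\gamma})$ and $O(k^{-z-\gamma})$. Within these errors, the wave lies wholly above $k$ when $\kappa>k$, and wholly below it otherwise.

The shear adds $O(k^{-1-z-2\gamma})$ to $\mathcal E$, because Eqn. (21) bounds $\langle\|\mathbf V\|^2_{(1+z)/2+\gamma}\rangle$. The damping, for which $1-D^2\lesssim(\kappa/k_d)^{2-z}$, and the final decay change $\mathcal E$ by $O(k_d^{-1-z})$ and $\mathcal H$ by $O(k_d^{-z})$. By Eqn. (23), the leading terms of $\mathcal E$ and $\mathcal H$ are

$$h\int_k^{k_d}\kappa^{-2-z}d\kappa\qquad\text{and}\qquad h\int_k^{k_d}\kappa^{-1-z}d\kappa.$$

This proves Eqn. (9b).

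The bound $\mathcal E(k)\lesssim k^{-1-z}$ extends to $k>k_d$, since $\mathcal E(k)\le\epsilon/(\nu k^2)$. Combining it with Eqn. (9d), octave by octave, gives

$$|\langle(\mathbf f,\mathbf u_>)\rangle|\lesssim k^{-1-\gamma};\qquad|\langle(\mathbf f,\boldsymbol\omega_>)\rangle|\lesssim k^{-\gamma}.\tag{25}$$

The helicity dissipation below $k$ is $O(\nu k^{2-z})$, and the energy dissipation above $k$ is at most $\epsilon$. Equations (8) then yield Eqn. (9c), and the proof is complete.

The alternation of the two planes of shear cannot be dispensed with. Suppose a time-periodic flow is independent of $x_3$, as the flows in [9,10] are. Suppose also that it has bounded energy, $\mathcal E(k)\lesssim k^{-1-z}$, $\epsilon\lesssim1/k_d$, and a force obeying Eqn. (9d). The enstrophy budget of its horizontal part $\mathbf u_\perp$ reads

$$\zeta\equiv\nu\langle\|\nabla\omega_3\|^2\rangle=-\langle(\mathbf f,\nabla^2\mathbf u_\perp)\rangle.$$

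Splitting the right side at $k_d$ gives $\zeta\lesssim k_d^{1-\gamma}+k_d^{1/2-\gamma}\zeta^{1/2}$, so that $\zeta\lesssim k_d^{1-\gamma}$. Therefore

$$|\epsilon_H|=2\nu|\langle(\nabla u_3,\nabla\omega_3)\rangle|\le2(\epsilon\zeta)^{1/2}\lesssim k_d^{-\gamma/2}\to0.\tag{26}$$

No such flow supports a purely helical cascade.

A last consequence concerns the inviscid limit. As $\nu\to0$, the velocities constructed above converge uniformly, since $D\to1$ in each fixed octave and $|\mathbf u|\lesssim K^{-1/2+9\gamma}$. By Eqn. (22), the forces converge in $L^1_tH^{1/2+\gamma}$. The limit is a weak solution of the forced Euler equation, with

$$\mathbf u\in L^\infty_tH^{1/2}\cap L^3_tC^\alpha;\qquad\mathbf f\in L^1_tH^{1/2}.\tag{27}$$

It is smooth on $[0,t_*)$ and vanishes on $[t_*,T]$. Its energy is continuous at $t_*$, while its helicity jumps from $1/2$ to $0$. The input $(\mathbf f,\boldsymbol\omega)$ is integrable in time, so the helicity balance fails. Taking $z$ close to $1/2$, this occurs for any $\alpha<2/3$.

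For $\alpha>2/3$, the balance holds throughout the class (27), by the argument of [12]. After mollification at scale $l$, the subscale stress is $O(l^{2\alpha})$ and the vorticity gradient is $O(l^{\alpha-2})$. The time-integrated flux is then $O(l^{3\alpha-2})$, and the force term converges by Eqn. (27). The exponent $2/3$ is therefore sharp for the forced Euler equation.

## IV. The case of strictly large scale forcing

The force of section III is negligible at small scales, but it is not zero there. It can be made to vanish identically for $k>2$, if the bound on the energy of the forced modes is given up. The argument uses the method of short, intense controls from the theory of controllability by few modes [17]. The additional point needed here is that the unforced modes stay bounded while the controls act.

Let $\mathcal F$ be the space of solenoidal fields with wavenumbers at most $2$, and let $Q$ project on the remaining modes. Write $\mathcal N(\mathbf a,\mathbf b)$ for the solenoidal part of $\mathbf a\cdot\nabla\mathbf b$. Let $\mathbf V$ now be a sinusoidal shear of wavenumber one, so that $\mathcal N(\mathbf V,\mathbf V)=0$. The linearized Euler operator

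$$M_V\mathbf w=\mathcal N(\mathbf V,\mathbf w)+\mathcal N(\mathbf w,\mathbf V)$$

generates a group of bounded operators on each $H^s$, with $s$ a positive integer.

On an interval of length $\tau$, put $\xi=t/\tau$, and let $\rho(\xi)$ switch from $0$ to $1$. For $\mathbf b\in\mathcal F$, take

$$\mathbf u=\mathbf w+\rho'\mathbf V/\tau;\qquad\mathbf f=(\partial_t-\nu\nabla^2)(\rho'\mathbf V/\tau)+\rho'\mathbf b/\tau\ \in\mathcal F.$$

Equation (7) becomes

$$\partial_\xi\mathbf w=\rho'(\mathbf b-M_V\mathbf w)+\tau[\nu\nabla^2\mathbf w-\mathcal N(\mathbf w,\mathbf w)].\tag{28}$$

The standard energy estimate gives $\partial_\xi\|\mathbf w\|_7\le C(1+\|\mathbf w\|_7+\tau\|\mathbf w\|_7^2)$. For smooth data in a bounded set of $H^7$ and small $\tau$, the solution therefore exists, is smooth, and is bounded in $H^7$ independently of $\tau$. The last term in Eqn. (28) is then $O(\tau)$ in $H^5$.

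Thus, up to $O(\tau)$ in $H^5$, one can add $\mathbf b$ to the velocity, or apply $\exp(\pm M_V)$ to it. Meanwhile $Q\mathbf u=Q\mathbf w$ stays bounded. Let $G$ be a finite product of such exponentials. Applying $G^{-1}$, adding $\mathbf b$ and applying $G$ amounts to adding $G\mathbf b$. Hence any element of the linear span $\mathcal G$ of the fields $G\mathbf b$ can be added, in an arbitrarily short time and with arbitrarily small error.

This span is dense in the solenoidal fields of zero mean in $H^5$. Differentiation with respect to the shear amplitudes shows that its closure contains every $M_{V_1}\cdots M_{V_j}\mathbf b$. After complexification, the shear $\mathbf a\,e^{i\mathbf k\cdot\mathbf x}$, with $|\mathbf k|=1$, maps $\mathbf c\,e^{i\mathbf l\cdot\mathbf x}$ to the solenoidal part of

$$i[(\mathbf a\cdot\mathbf l)\mathbf c+(\mathbf c\cdot\mathbf k)\mathbf a]\,e^{i(\mathbf k+\mathbf l)\cdot\mathbf x}.$$

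Suppose that $|\mathbf l|>1$ and that $\mathbf l$ is not parallel to $\mathbf k$. Let $\mathbf n$ be normal to both, and take $\mathbf a=\mathbf n\times\mathbf k$. The choice $\mathbf c=\mathbf n$ gives a nonzero multiple of $\mathbf n$. The choice $\mathbf c=\mathbf n\times\mathbf l$ gives a nonzero multiple of $\mathbf n\times(\mathbf l-\mathbf k)$, whose component along $\mathbf n\times(\mathbf l+\mathbf k)$ is proportional to $|\mathbf l|^2-1\ne0$. Both polarizations at $\mathbf k+\mathbf l$ are thus obtained.

A wavevector of length above $2$ that lies off the axes is reached in this way from a shorter one. One on an axis is reached by a path of the type

$$(j-1,0,0)\to(j-1,1,0)\to(j,1,0)\to(j,0,0).$$

Induction on the length proves the density.

Now let $\mathbf U$ be any smooth solenoidal field of zero mean and period $T$, and let $0<\delta<1$. Divide the period into equal intervals, so short that $\mathbf U$ changes by less than $\delta$ in $H^3$ over each. Require also that any unforced solution starting within distance one of $\mathbf U$ in $H^5$ exists over an interval, and changes by less than $\delta$ in $H^3$.

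Start an interval within $\delta$ of $\mathbf U$ in $H^5$, and let the flow evolve freely. Then $\|\mathbf u-\mathbf U\|_3\le3\delta$. Choose an element of $\mathcal G$ that brings the endpoint of this free evolution within $\delta/2$ of $\mathbf U$ in $H^5$, and add it during a short final portion of the interval.

If that portion is short enough, the next interval again starts within $\delta$ of $\mathbf U$. Its contribution to $\int\|Q(\mathbf u-\mathbf U)\|_3^2dt$ is also as small as desired. Repetition gives a global smooth solution with $\mathbf f\in\mathcal F$, such that over every period

$$\frac1T\int\|Q(\mathbf u-\mathbf U)\|_3^2\,dt\le10\,\delta^2.\tag{29}$$

Take time averages over $[0,jT]$, along a sequence $j\to\infty$ for which the quadratic averages of all unforced modes converge. Equation (29) provides such a sequence and controls the tails of the sums over modes. Since $\mathbf u(jT)$ is bounded in $H^5$, the budgets (8) hold for $k\ge2$, with no force term. The spectra, dissipation rates and fluxes above $k$ are then quadratic averages of $Q\mathbf u$, continuous in the norm of Eqn. (29).

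Choose for $\mathbf U$ the solution of section III, and take $\delta$ sufficiently small, depending on $\nu$. It follows that *Eqns. (9b) and (9c) hold for $2\le k\le k_d$, in a smooth solution whose force is exactly zero at all wavenumbers above $2$.* The energy of the large scale shears is not controlled, nor is their own dissipation.

## V. Conclusions

The obstruction found numerically in [5] is a general property of quasi-normal closures. Every triad of mixed chirality contributes to it with the same sign, so no change of relaxation time or relative helicity removes it.

It is not a property of the Navier-Stokes equation. That equation has solutions of bounded energy with a $k^{-7/3}$ spectrum, asymptotically maximal helicity, a constant helicity flux and a vanishing energy flux. Their force plays no part in the inertial range budgets. In particular, anomalous dissipation of helicity does not require anomalous dissipation of energy. These flows are anisotropic, intermittent in time and phase coherent, which places them outside the closure assumptions. The gain in the force is small, with $\gamma=1/240$ for $z=1/3$. It has not been optimized, and the result is an asymptotic one.

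Nor is it necessary for the force to act at all spatial scales, as section IV shows. The force used there has high temporal frequencies, an alternative that was allowed for in [5]. The same argument would approximate any other spectrum, which is why the energy bound of section III matters.

Whether a purely helical cascade can have bounded energy and a strictly large scale force at the same time is left open. So is the sharpness of the exponent $2/3$ in the absence of forcing.

## References

[1] H. K. Moffatt, J. Fluid Mech. **35**, 117 (1969).

[2] A. Brissaud, U. Frisch, J. Léorat, M. Lesieur and A. Mazure, Phys. Fluids **16**, 1366 (1973).

[3] J.-C. André and M. Lesieur, J. Fluid Mech. **81**, 187 (1977).

[4] Q. Chen, S. Chen and G. L. Eyink, Phys. Fluids **15**, 361 (2003).

[5] P. Olla, *Three applications of scaling to inhomogeneous, anisotropic turbulence*, arXiv:chao-dyn/9707023. The helicity exponent printed as $-5/3$ in its Eqn. (25) is read here as $-4/3$, as its Eqn. (24) requires.

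[6] L. Biferale, S. Musacchio and F. Toschi, J. Fluid Mech. **730**, 309 (2013).

[7] A. Briard, L. Biferale and T. Gomez, arXiv:1707.06191.

[8] M. Kessar, F. Plunian, R. Stepanov and G. Balarac, arXiv:1509.02644.

[9] E. Bruè and C. De Lellis, Commun. Math. Phys. **400**, 1507 (2023).

[10] E. Bruè, M. Colombo, G. Crippa, C. De Lellis and M. Sorella, *Onsager critical solutions of the forced Navier-Stokes equations*, Commun. Pure Appl. Anal. (2024); A. Cheskidov, *Dissipation anomaly and anomalous dissipation in incompressible fluid flows*, preprint (2023).

[11] A. Cheskidov and Q. Peng, arXiv:2512.24568.

[12] A. Cheskidov, P. Constantin, S. Friedlander and R. Shvydkoy, Nonlinearity **21**, 1233 (2008). For the vanishing viscosity limit, see D. W. Boutros and E. S. Titi, arXiv:2410.00813.

[13] V. Giri, H. Kwon and M. Novack, arXiv:2601.05869.

[14] F. Waleffe, Phys. Fluids A **4**, 350 (1992).

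[15] Lord Kelvin, Phil. Mag. **24**, 188 (1887); A. D. D. Craik and W. O. Criminale, Proc. R. Soc. Lond. A **406**, 13 (1986). For the use of such waves in multiscale constructions of singularities, see L. Alpöge, T. Buckmaster and M. P. Coiculescu, arXiv:2611.26772, and the work of Córdoba and Martínez-Zoroa cited there.

[16] T. D. Drivas, T. M. Elgindi, G. Iyer and I.-J. Jeong, Arch. Ration. Mech. Anal. **243**, 1151 (2022).

[17] A. A. Agrachev and A. V. Sarychev, J. Math. Fluid Mech. **7**, 108 (2005); A. Shirikyan, Commun. Math. Phys. **266**, 123 (2006); N. E. Glatt-Holtz, D. P. Herzog and J. C. Mattingly, Ann. PDE **4**, 16 (2018). Tracking of trajectories in a weak time norm, which does not control spectra, is treated by V. Nersesyan, Nonlinearity **28**, 825 (2015).
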